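\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{center}
{\Large\bf Localised Hanany-Witten Geometries and their T-duality to
Fractional Branes}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that ${\cal N}=2$ Hanany-Witten setups of NS5 and D4 branes, lifted to
M5 branes on their Seiberg-Witten curves, have fully localised, asymptotically
flat supergravity solutions which are smooth away from the branes. For elliptic
setups we show that, as the torus shrinks, these solutions converge to the
T-duals of the fractional D3 brane geometries.
\end{abstract}

\section{Introduction}

An ${\cal N}=2$ quiver gauge theory can be built from branes in two ways. One
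can suspend D4 branes between NS5 branes \cite{HW}; in M-theory they merge into
an M5 brane wrapped on the Seiberg-Witten curve \cite{Witten}. Or one can place
fractional D3 branes at an $A_{k-1}$ singularity \cite{DM,Douglas}. Karch,
L\"ust and Smith proposed that the two constructions are T-dual, and used this
to link Hanany-Witten (HW) setups to geometric engineering \cite{KLS}. Their
evidence was a comparison of spectra, moduli and quantum corrections. They
pointed out that a direct computation was out of reach, because the metric of a
D4 brane ending on NS5 branes was unknown.

The fractional brane side has since been solved. The supergravity solutions
were found in \cite{KN,Bertolini,Polchinski,BGL}, and exact twisted fields were
read off from the Seiberg-Witten curve in \cite{Cremonesi}. The map from NS5
positions to $B$-fields was analysed in \cite{WittenTN}.

On the HW side, Fayyazuddin and Smith reduced the problem to one nonlinear
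equation of Monge-Amp\`ere type \cite{FS}. They checked T-duality for regular D3
branes, with smeared NS5 branes and near the horizon. Further near-horizon
geometries were studied in \cite{BFMS,MN,GM}, and for a related D3-D5-NS5 system
recently in \cite{Bena}; see \cite{Smith} for a review of the early work. For
localised branes in asymptotically flat space, the strongest results we know are
perturbative. Gomberoff, Kastor, Marolf and Traschen showed that the second order
in the brane charge is finite \cite{GKMT}. Lunin used a multipole expansion to
argue for existence and uniqueness \cite{Lunin}. Neither method controls the
strong field region. Existence is a real question there, since some other brane
intersections are forced to delocalise \cite{GKMT}.

In this paper we prove that the solution exists. It solves the full nonlinear
equation with delta function sources, and it is smooth everywhere off the
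branes. The curve may be singular, reducible or multiply wrapped, and no
parameter is assumed small. We then use the solution to carry out the
computation that was missing in \cite{KLS}. Our statements concern classical
supergravity, and the metric is obtained as a limit, not in closed form.

In Section 2 we review both sides of the duality. In Section 3 we state and
prove the existence theorem. Section 4 connects the solution to fractional
branes. Section 5 discusses generalizations, and Section 6 contains our
conclusions.

\section{The two sides of the duality}

\subsection{The Hanany-Witten side}

\subsubsection{The setup: M5 branes on a curve}

Let $v=x^4+ix^5$, let $s$ be a complex coordinate on the $(x^6,x^{10})$ plane,
and put $z=(v,s)$ and $y=(x^7,x^8,x^9)$. The coordinate $s$ lives on a cylinder
for a linear setup and on a torus for an elliptic one. We work on the covering
space $\R^7=\R^3_y\times\C^2_z$.

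We normalise $\partial_m=2\,\partial/\partial z^m$. For a real function $u$,
$\partial u$ is the column vector $(\partial_mu)$ and $\dd u$ is the Hermitian
matrix $(\partial_m\partial_{\bar n}u)$, so that $\tr\dd u=\Delta_zu$. We write
$\Delta=\Delta_y+\Delta_z$. Subscripts $a,b$ on functions and on the metric
denote $y$-derivatives. A Hermitian matrix $\beta$ is {\it closed} if
$\partial_l\beta_{m\bar n}=\partial_m\beta_{l\bar n}$. In that case
\begin{equation}
\dd\tr\beta=\Delta_z\beta. \label{closed}
\end{equation}

An M5 brane on the curve $\Sigma=\{F(v,s)=0\}$ is described by
$$T=\frac q{2\pi}\,\dd\log|F|,\qquad q=8\pi^3l_p^3 .$$
This is a closed, positive semidefinite matrix of measures. We call any such
matrix {\it admissible} if, for all $z_0$ and all $R\ge1$,
\begin{equation}
\int_{|z-z_0|<1}\tr T\le C,\qquad \int_{|z-z_0|<R}T_{v\bar v}\le CR^3 .
\label{adm}
\end{equation}
The masses of $T_{s\bar s}/q$ and $T_{v\bar v}/q$ are the areas, with
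multiplicity, of the projections of $\Sigma$ to the $v$-plane and to the
$s$-plane. The curve of a HW setup has finite degree $k$ over the $v$-plane and
finite degree $N$ over the cylinder or torus \cite{Witten}. It is therefore
admissible, and the second integral is at most $\pi qNR^2$.

\subsubsection{Back-reaction: the Fayyazuddin-Smith equation}

Place admissible sources $T_j$ at finitely many points $y_j$. The metric is
\begin{equation}
ds^2_{11}=H^{-1/3}\big(dx_{1,3}^2+g_{m\bar n}dz^md\bar z^n\big)+H^{2/3}dy^2,
\qquad H=\det g, \label{metric}
\end{equation}
where $g$ is K\"ahler for each $y$. The four-form is determined by $g$ through
$F_{m\bar nbc}\propto\epsilon_{abc}\partial_ag_{m\bar n}$ and
$F_{m789}\propto\partial_mH$. These fields solve eleven-dimensional supergravity
and preserve eight supercharges, provided that \cite{FS,GKMT}
\begin{equation}
\Delta_yg+\dd H=-\sum_jT_j\,\delta^3(y-y_j). \label{FS}
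\end{equation}
We put $r_j=|y-y_j|$ and $r=\min_jr_j$. The branes occupy the set
${\cal B}=\bigcup_j\{y_j\}\times\operatorname{supp}T_j$.

\subsubsection{The linearised solution}

Let $\alpha$ be the convolution of $\sum_jT_j\delta^3(y-y_j)$ with the Green
function of $-\Delta$ on $\R^7$. It is closed, positive semidefinite and harmonic
off ${\cal B}$. The kernel is proportional to $(r_j^2+|z-z'|^2)^{-5/2}$ and has
$z$-integral $1/4\pi r_j$. So (\ref{adm}) gives
\begin{equation}
\int_{|z-z_0|<1}\tr\alpha\le\frac Cr,\qquad\text{and for $r\ge1$:}\quad
\tr\alpha\le\frac Cr,\quad\alpha_{v\bar v}\le\frac C{r^2}. \label{alpha}
\end{equation}
On each region $r\ge r_0>0$, $\alpha$ is bounded together with its derivatives.

We look for $g=I+\alpha+\dd w$. For $2\times2$ matrices
$\det(I+X)=1+\tr X+\det X$. By (\ref{closed}), equation (\ref{FS}) then follows from
\begin{equation}
\Delta w+\det(\alpha+\dd w)=0. \label{weq}
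\end{equation}

\subsection{The fractional brane side}

Consider type IIB with constant axio-dilaton $\tau$ on the $v$-plane times a
Taub-NUT space with $k$ coincident centres. D3 branes at the $A_{k-1}$
singularity give the metric
\begin{equation}
ds^2_{10}=Z^{-1/2}dx^2_{1,3}
+Z^{1/2}\big(|dv|^2+U\,dy^2+U^{-1}(d\psi+\omega)^2\big),
\label{IIB}
\end{equation}
where $U(y)$ is harmonic and $d\omega=*dU$. Fractional branes source the twisted
fields $\gamma_i=c_i+\tau b_i$. These are the periods of the two-form potentials
on the $k-1$ vanishing spheres, with $b_i$ and $c_i$ of period one. They are
holomorphic in $v$. The warp factor obeys the Laplace equation of the unwarped
transverse space, with a source at the singularity. In units of one regular D3
brane, the source has density
\begin{equation}
\varrho(v)=\frac1{\operatorname{Im}\tau}\sum_{i,j}({\cal C}^{-1})_{ij}\,
\gamma_i'\,\overline{\gamma_j'}+\sum_l\delta^2(v-v_l) \label{rho}
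\end{equation}
\cite{Bertolini,Polchinski,BGL,Cremonesi}. Here ${\cal C}$ is the Cartan matrix,
the first term comes from $H_3\wedge F_3$, and the $v_l$ are positions of regular
branes.

\subsection{Tools from analysis}

Besides interior $W^{2,p}$ and Schauder estimates \cite{GT}, we use three
standard results.
\begin{itemize}
\item {\it Chern-Levine-Nirenberg inequality} \cite{CLN}. If $u$ is smooth and
$\dd u\ge0$ on a ball of radius $2\kappa$ in $\C^2$, then the integral of
$\det\dd u$ over the concentric ball of radius $\kappa$ is at most $C\sup|u|^2$.
\item {\it Weak Harnack inequality} \cite[Theorem 9.22]{GT}. If $u\ge0$ is a
supersolution of a uniformly elliptic operator $a^{ij}\partial_i\partial_j$ on the
ball $B_{2R}$, then the mean of $u^\theta$ over $B_R$ is at most
$C\inf_{B_R}u^\theta$. The constants $\theta,C>0$ depend only on the dimension
and the ellipticity.
\item {\it Solvability} \cite[Chapter 4]{Krylov}. If such an operator has bounded,
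uniformly H\"older coefficients on $\R^n$ and $\varepsilon>0$, then
$a^{ij}\partial_i\partial_j-\varepsilon$ is an isomorphism between the corresponding
H\"older spaces of bounded functions.
\end{itemize}
We also use the maximum principle in the following form. If a function is bounded
above and has bounded third derivatives, its Hessian is at most $o(1)$ along any
maximising sequence.

Let $\eta_\kappa$ be a radial mollifier on $\C^2$ of radius $\kappa$, and let $*$
denote convolution in $z$. Put $N_\kappa=G_4-\eta_\kappa*G_4$, where $G_4$ is the
Green function of $-\Delta_z$. Then $N_\kappa\ge0$ is supported in $|z|\le\kappa$,
has integral $C\kappa^2$, and satisfies $\Delta_zN_\kappa=\eta_\kappa-\delta$.
For closed $\beta$, (\ref{closed}) gives
\begin{equation}
\beta+\dd(N_\kappa*\tr\beta)=\eta_\kappa*\beta. \label{moll}
\end{equation}

\section{The metric of a Hanany-Witten setup}

\subsection{Existence of the localised solution}

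By a {\it solution with sources} $T_j$ we mean a smooth function $w$ on $r>0$ which
satisfies (\ref{weq}) and $\alpha+\dd w\ge0$, is bounded on each region
$r\ge r_0>0$, and obeys
\begin{equation}
\lim_{r\to\infty}\sup_z|w|=0,\qquad
\lim_{r\to0}\;r\sup_{z_0}\int_{|z-z_0|<1}|w|=0. \label{bc}
\end{equation}
The second condition says that $w$ adds no M5 charge to that carried by $\alpha$.

\medskip\noindent{\bf Theorem 1.} {\it For any admissible sources there is a
solution $w$ with the following properties.
\begin{enumerate}
\item[(a)] The matrix $g=I+\alpha+\dd w$ is smooth on all of
$\R^7\setminus{\cal B}$, and $g\ge I$.
\item[(b)] $g$ and $H$ are locally integrable on $\R^7$ and satisfy (\ref{FS})
as distributions.
\item[(c)] $g=I+\alpha+O(r^{-3}\log r)$ as $r\to\infty$, uniformly in $z$.
\item[(d)] Every solution $w'$ with the same sources satisfies $w'\le w$.
\end{enumerate}}

Property (d) determines $w$ uniquely. Hence $w$ is invariant under all
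translations in $z$ and rotations in $y$ that preserve the sources. In particular
it descends to the cylinder or torus. Properties (a) and (b) say that the branes
do not delocalise.

\subsection{Proof of the theorem}

The equation is neither concave nor uniformly elliptic. We first find two
subsolutions and derive an interior estimate from them. Then we solve the
equation for smooth sources, and finally we remove the smoothing.

\subsubsection{Two subsolutions}

Let $K$ be a smooth local potential, with $g=\dd K>0$. Define
$$f=\Delta_yK+H,\qquad S=-\dd f,\qquad
Lu=H^{-1}\Delta_yu+\tr(g^{-1}\dd u).$$
The operator $HL$ is the linearisation of $K\mapsto f$. For covectors on $\C^2$ we
write $\langle p,p'\rangle=p^\dagger g^{-1}p'$ and $|p|^2=\langle p,p\rangle$. Then
$L(u^2)=2uLu+2\Gamma(u)$, where $\Gamma(u)=H^{-1}|\nabla_yu|^2+|\partial u|^2$. Put
$$p^a=\partial K_a,\qquad W=H+\sum_a|p^a|^2 .$$

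Streets and Warren obtained subsolutions of this shape for the twisted
Monge-Amp\`ere equation, guided by a partial Legendre transform \cite{SW}. For
related estimates see \cite{Collins,Jordan}. Our equation contains a
three-dimensional Laplacian in place of their second determinant, so we compute
directly.

\medskip\noindent{\bf Lemma 1.} {\it There are a matrix ${\cal Q}\ge0$, quadratic in
the first derivatives of $g$, and a function ${\cal G}\ge0$ such that}
\begin{align}
Lg^{-1}&={\cal Q}+H^{-1}g^{-1}Sg^{-1},\label{Lg}\\
LW&={\cal G}-\tr(g^{-1}S)+H^{-1}\sum_a\big(2\re\langle p^a,\partial f_a\rangle
+\langle p^a,Sg^{-1}p^a\rangle\big),\label{LW}\\
\Gamma(W)&\le CW\big({\cal G}+H^{-1}|\partial f|^2\big).\label{GW}
\end{align}

\noindent{\bf Proof.} Let $\sigma=\log H$ and $\Delta_gu=\tr(g^{-1}\dd u)$. Fix a
point and make a constant linear change of $z$ so that $g=I$ there. We keep $H$
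unchanged; it is now a constant multiple of $\det g$. The K\"ahler condition and
the definition of $S$ give
\begin{equation}
\begin{aligned}
\dd\sigma&=\sum_m(\partial_m\partial_{\bar m}g-\partial_mg\,\partial_{\bar m}g),\\
-\Delta_yg&=H(\dd\sigma+\partial\sigma\,\partial\sigma^\dagger)+S.
\end{aligned}\label{two}
\end{equation}
Differentiating $g^{-1}$ twice and inserting these yields (\ref{Lg}), with
$${\cal Q}=\frac2H\sum_ag_a^2+\sum_m(\partial_mg)^\dagger\partial_mg
+\partial\sigma\,\partial\sigma^\dagger .$$

Since $\Delta_y\sigma=\tr\Delta_yg-\sum_a\tr g_a^2$, the trace of the second line
of (\ref{two}) gives
$$LH=\sum_a(\sigma_a^2-\tr g_a^2)-\tr S .$$
Next, $\dd K_a=g_a$ and $\Delta_gK_a=\sigma_a$, and the Ricci tensor of $g$ is
$-\dd\sigma$. Let $\nabla$ be the $(1,0)$ covariant derivative of $g$. The Bochner
formula reads
$$\Delta_g|p^a|^2=|\nabla p^a|^2+\tr g_a^2+2\re\langle p^a,\partial\sigma_a\rangle
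-\langle p^a,(\dd\sigma)p^a\rangle .$$
With $P^{ab}=\partial_bp^a-g_bp^a$, direct differentiation gives
$$\Delta_y|p^a|^2=2\sum_b|P^{ab}|^2+2\re\langle p^a,\Delta_yp^a\rangle
-\langle p^a,(\Delta_yg)p^a\rangle ,$$
where $\Delta_yp^a=\partial f_a-H(\partial\sigma_a+\sigma_a\partial\sigma)$. Combine
these three formulas using (\ref{two}). The terms with $\tr g_a^2$,
$\partial\sigma_a$ and $\dd\sigma$ cancel, and we obtain (\ref{LW}) with
$${\cal G}=\sum_a\big|\sigma_a-\langle\partial\sigma,p^a\rangle\big|^2
+\sum_a|\nabla p^a|^2+\frac2H\sum_{a,b}|P^{ab}|^2 .$$

For (\ref{GW}), note that $\sum_a\partial_ap^a=\partial f-H\partial\sigma$. Therefore
$$X:=H\partial\sigma+\sum_ag_ap^a=\partial f-\sum_aP^{aa}.$$
In the $z$-directions, $\partial W=X+O(|p||\nabla p|)$, where the norms include sums
over $a$. In the $y$-directions,
$$W_b=H\sigma_b+\sum_a\big(2\re\langle p^a,P^{ab}\rangle
+\langle p^a,g_bp^a\rangle\big).$$
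The symmetry $\partial_bp^a=\partial_ap^b$ gives $g_bp^a=g_ap^b+P^{ba}-P^{ab}$. Hence
$$W_b=H\big(\sigma_b-\langle\partial\sigma,p^b\rangle\big)+\langle X,p^b\rangle
+O(|p||P|).$$
Squaring both expressions and using $|P|^2\le H{\cal G}$ proves (\ref{GW}).
\hfill$\square$

\subsubsection{The interior estimate}

\noindent{\bf Lemma 2.} {\it Let $K$ and $\rho$ be smooth on the unit ball of $\R^7$,
and suppose that
$$\dd K\ge I,\qquad\Delta_yK+\det\dd K=\varepsilon K-\rho,\qquad0\le\varepsilon\le1 .$$
Then each derivative of $K$ is bounded on the ball of radius $1/2$, in terms of
$\sup|K|$ and bounds on $\rho$ and its derivatives.}

\medskip\noindent{\bf Proof.} Each step is carried out on a slightly smaller ball
than the previous one. Here $f=\varepsilon K-\rho$ is bounded. From $g\ge I$ we have
$H\ge1$ and $\tr g\le1+H$.

\medskip\noindent{\bf Continuity in $y$:}
In this step we subtract a multiple of $|y|^2$ from $K$, so that
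$H\le-\Delta_yK\le H+C$. Fix a point. Let $m(h,\kappa)$ be the value there of $K$,
mollified radially at scale $h$ in $y$ and at scale $\kappa$ in $z$. It decreases
with $h$, because $K$ is superharmonic in $y$. It is increasing and convex in
$\log\kappa$, because $K$ is plurisubharmonic in $z$. Moreover
$$m(0,\kappa)-m(h,\kappa)\le Ch^2\kappa^{-4},\qquad
m(h,\kappa)-m(h,0)\le C\kappa^2h^{-2}.$$
The first bound holds because $\eta_\kappa*H\le C\kappa^{-4}$, by
Chern-Levine-Nirenberg. The second holds because $\Delta_zK\le1-\Delta_yK$, and the
$y$-mollification of the right side is at most $Ch^{-2}$.

Take $h=\kappa^3$. Convexity gives
$$m(h,\kappa)-m(h,\kappa^4)\le6\,[m(h,\kappa^{1/2})-m(h,\kappa)].$$
Together with the two bounds and $m(0,0)\le m(0,\kappa)$, this implies
$$0\le m(0,0)-m(\kappa^3,0)\le6\,[m(0,\kappa^{1/2})-m(0,\kappa)]+C\kappa^2 .$$
For $\kappa=\kappa_i=2^{-2^i}$ the brackets on the right telescope. So for some $i$
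between $J$ and $2J$ the right side is at most $C/J$. By monotonicity in $h$, $K$ is
everywhere within $C/J$ of its $y$-mollification at the fixed scale $\kappa_{2J}^3$.
That mollification is Lipschitz in $y$, with a constant depending only on $J$ and
$\sup|K|$. Since $J$ is arbitrary, $K$ has a controlled modulus of continuity in $y$.

\medskip\noindent{\bf The gradient in $y$:}
We use the two-point method of Ishii and Lions \cite{IL}. Fix $(y_0,z_0)$ and a small
radius $c$. By the previous step there is a controlled $h>0$ such that
$|K(y,z)-K(y',z)|\le c^2/4$ whenever $|y-y_0|,|y'-y_0|\le h$ and $|z-z_0|\le c$. On
this set consider
$$\Phi=K(y,z)-K(y',z)-\Lambda\phi(t)-\zeta(z)-c^2h^{-2}|y-y_0|^2,\qquad t=|y-y'|.$$
The functions $\phi,\zeta\ge0$ are chosen below, with $\zeta(z_0)=0$ and
$\zeta=c^2/4$ at $|z-z_0|=c$.

Suppose that $\Phi$ has a positive maximum. For large $\Lambda$ it is interior, and
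$t>0$ is as small as we wish. The $z$-Hessian gives
$$g(y,z)\le g(y',z)+\dd\zeta\le\mu\,g(y',z),\qquad\mu=1+\|\dd\zeta\| ,$$
with the operator norm. So $H(y,z)\le\mu^2H(y',z)$, and the equation implies
$$\Delta_yK(y,z)-\mu^2\Delta_yK(y',z)\ge-C.$$
Choose an orthonormal basis of $\R^3$ with $e_1=(y-y')/t$. Sum the second derivatives
of $\Phi$ in $(y,y')$ along $(e_1,-\mu e_1)$, $(e_2,\mu e_2)$ and $(e_3,\mu e_3)$. The
sum is nonpositive, which gives
\begin{equation}
-\Lambda\big[(1+\mu)^2\phi''(t)+2(\mu-1)^2\phi'(t)/t\big]\le C, \label{IL}
\end{equation}
with $C$ independent of $\Lambda$.

First take $\phi=t^{1/2}$ and $\zeta=|z-z_0|^2/4$, so that $\mu=2$. The bracket equals
$-\frac54t^{-3/2}$, and (\ref{IL}) fails for large $\Lambda$. Thus $\Phi\le0$. Setting
$(y,z)=(y_0,z_0)$, which was arbitrary, shows that $K$ is H\"older in $y$ with
exponent $1/2$.

Now take $\phi=t-t^{3/2}$ and $\zeta=|z-z_0|^6/4c^4$, with $h\le1/8$. At a positive
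maximum the H\"older bound gives $\zeta\le Ct^{1/2}$, and so $\mu-1\le Ct^{1/3}$. The
bracket is at most $-3t^{-1/2}+Ct^{-1/3}$, and (\ref{IL}) fails again for large
$\Lambda$. Hence $|\nabla_yK|\le C$.

\medskip\noindent{\bf The upper bound on the metric:}
We have $S=\dd\rho-\varepsilon g$, $\partial f_a=\varepsilon p^a-\partial\rho_a$ and
$|\partial f|\le|\partial K|+C$. So (\ref{LW}) gives $LW\ge{\cal G}-CW$. For a cutoff
function $\chi$ on $\R^7$, both $L\chi$ and $\Gamma(\chi)$ are bounded, since $g\ge I$.
By (\ref{GW}),
$$L(\chi^2W)\ge\chi^2{\cal G}-CW-C\chi\sqrt{W({\cal G}+|\partial f|^2)}
\ge-C(W+|\partial K|^2).$$
The function $Y=|\nabla_yK|^2+K^2$ is bounded, and so are $LK=1+f/H$ and $LK_a=f_a/H$.
Using $\sum_{a,b}K_{ab}^2\ge(f-H)^2/3$, we find
$$LY\ge\tfrac13W+2|\partial K|^2-C .$$
For a large constant $A$ we therefore have $L(\chi^2W+AY)\ge W-C$. The maximum principle
bounds $\chi^2W$. So $g$ and the $p^a$ are bounded, and $L$ is uniformly elliptic.

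\medskip\noindent{\bf Higher derivatives:}
Once the first derivatives of $g$ are bounded, $W^{2,p}$ and Schauder estimates for
(\ref{Lg}) bound all its derivatives. The identity
\begin{equation}
\Delta K=\tr g-H+f \label{LapK}
\end{equation}
then bounds all derivatives of $K$.

Suppose that the first derivatives $Dg$ are unbounded along a sequence of solutions.
Choose points maximising $|Dg|$ times the distance to the boundary of the ball. Rescale
about them by $x\mapsto Mx$ and $K\mapsto M^2K$, with $M=|Dg|\to\infty$. This leaves the
values of $g$ and $p^a$ unchanged and multiplies $S$ and $\partial f_a$ by $M^{-2}$. Now
$|Dg(0)|=1$, and $|Dg|\le2$ on balls exhausting $\R^7$. Equation (\ref{Lg}) controls all
derivatives of $g$. Applying $\partial\partial_a$ to (\ref{LapK}) controls those of $p^a$.
A subsequence therefore converges smoothly to bounded $(g,p^a)$ on $\R^7$, with $g\ge I$
and $|Dg(0)|=1$.

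In the limit the functions
\begin{equation}
\xi^\dagger g^{-1}\xi\qquad\text{and}\qquad H+\sum_a|p^a-\xi^a|^2 \label{family}
\end{equation}
are bounded subsolutions of $L$, for all constant $\xi,\xi^a\in\C^2$. For the second
family, apply (\ref{LW}) to $K-\sum_ay^a\re(\xi^a\cdot z)$, which has the same $g$ and $f$.

If $u$ is a bounded subsolution, apply the weak Harnack inequality to $\sup u-u$. It
shows that $u\to\sup u$ in normalised measure on $B_R$ as $R\to\infty$. The entries of
$g^{-1}$ and $g^{-1}p^a$ are linear combinations of the functions (\ref{family}). So
$(g,p^a)$ tends in this sense to a constant $(g_*,p_*^a)$. With $H_*=\det g_*$, put
$$u=H_*\tr(g_*g^{-1})+H+\sum_a|p^a-p^a_*|^2 .$$
This is a bounded subsolution which tends in measure to $3H_*$. Hence $\sup u=3H_*$. If
$x_1,x_2$ are the eigenvalues of $g_*g^{-1}$, then
$$u\ge H_*\Big(x_1+x_2+\frac1{x_1x_2}\Big)\ge3H_*,$$
with equality only for $x_1=x_2=1$. Thus $g\equiv g_*$, which contradicts $|Dg(0)|=1$.
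\hfill$\square$

\subsubsection{Smooth sources}

\noindent{\bf Lemma 3.} {\it Let $\beta$ be closed and smooth on $\R^7$, bounded with all
its derivatives, and let $\beta\ge0$ and $\Delta\beta\le0$. For $0<\varepsilon\le1$ there
is a function $w\ge0$, bounded with all its derivatives, such that}
\begin{equation}
\Delta w+\det(\beta+\dd w)=\varepsilon w,\qquad\beta+\dd w\ge0. \label{eps}
\end{equation}

\noindent{\bf Proof.} With $g=I+\beta+\dd w$ the equation reads
\begin{equation}
\Delta_yw+H=1+\tr\beta+\varepsilon w. \label{eps2}
\end{equation}
Near any point $(y_0,z_0)$ the local $\dd$-lemma gives $\beta=\dd\varphi$, with $\varphi$
and its derivatives controlled by those of $\beta$. Then $K=|z-z_0|^2/4+\varphi+w$
satisfies the equation of Lemma 2, with $\rho$ controlled by $\beta$.

Consider a solution of (\ref{eps2}) with finite $C^{2,1/2}$ norm and uniformly positive
$g$. By Schauder estimates all its derivatives are bounded. Applying $\dd$ to (\ref{eps2})
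and using (\ref{closed}) gives
$$S=-\Delta\beta+\varepsilon(I+\beta-g)\ge\varepsilon(I-g).$$
So (\ref{Lg}) implies $HLg^{-1}\ge\varepsilon(g^{-2}-g^{-1})$. Let $\mu$ be the supremum of
the largest eigenvalue of $g^{-1}$. The maximum principle gives $\mu^2\le\mu$, that is,
$g\ge I$. The maximum principle applied to (\ref{eps}) then gives
$0\le\varepsilon w\le\sup\det\beta$. Lemma 2 now bounds every derivative of $w$ in terms of
$\beta$ and $\varepsilon$.

Replace $\beta$ by $t\beta$ with $0\le t\le1$. At $t=0$ we have the solution $w=0$. The set
of $t$ admitting a solution is open, because the linearisation $HL-\varepsilon$ is
invertible. It is closed by the bounds just obtained. \hfill$\square$

\subsubsection{Removing the smoothing}

Let $\beta$ be $\eta_\kappa*\alpha$, mollified radially in $y$ at scale $\delta\le1/2$.
Lemma 3 provides a function $w=w_{\varepsilon,\delta,\kappa}$. We need bounds independent
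of all three parameters.

\medskip\noindent{\bf A barrier:}
Define
$$V=\sum_j\Big[\log\Big(1+\frac1{r_j}\Big)+\frac{\log(1+r_j)}{r_j}\Big],\qquad
e=\sum_j\frac1{r_j^2(1+r_j)} .$$
Then $\Delta_yV=-e$ for $r>0$. Fix $0<\lambda\le1$. By (\ref{alpha}), and because $1/r_j$ is
superharmonic, $\tr(\eta_\lambda*\beta)\le C_\lambda/r$. For $r\ge2$ the $v\bar v$ entry of
$\eta_\lambda*\beta$ is at most $C/r^2$. The determinant is at most the product of the
diagonal entries, so
$$\det(\eta_\lambda*\beta)\le C_\lambda e,$$
with $C_\lambda$ independent of $\delta$ and $\kappa$.

Put $\hat w=N_\lambda*\tr\beta+C_\lambda V$. By (\ref{moll}),
$\beta+\dd\hat w=\eta_\lambda*\beta$. Since $\Delta\beta\le0$, it follows that
$$\Delta\hat w+\det(\beta+\dd\hat w)\le0 .$$
If $\sup(w-\hat w)$ were positive, a maximising sequence would stay away from the $y_j$,
where $V\to\infty$. Along it, (\ref{eps}) and the monotonicity of the determinant would give
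$\varepsilon w\le o(1)$. This is impossible, because $\hat w\ge0$. Hence
\begin{equation}
0\le w\le N_\lambda*\tr\beta+C_\lambda V\qquad\text{for every }0<\lambda\le1.
\label{barrier}
\end{equation}
In particular $w$ is uniformly bounded on each region $r\ge r_0$, once $\delta<r_0/2$.

\medskip\noindent{\bf Points with $r=0$ off the branes:}
Let $z_0\notin\operatorname{supp}T_j$. For small $\delta$ and $\kappa$, $\beta$ and its
derivatives are uniformly bounded near $(y_j,z_0)$. Taking $\lambda$ small in
(\ref{barrier}) gives $w\le C(1+V)$ there. Let $\chi(z)$ be a cutoff around $z_0$, and put
$u(y)=\int\chi w\,d^4z$. By (\ref{eps2}) and Chern-Levine-Nirenberg,
$$-\Delta_yu\le\int\chi H\,d^4z\le C(1+V)^2,\qquad0\le u\le C(1+V).$$
The singularity of $V$ is logarithmic, so the Newtonian potential of $(1+V)^2$ on a ball is
bounded. Subtracting a multiple of it from $u$ leaves a subharmonic function with bounded
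integral. Thus $u$ is uniformly bounded near $y_j$. Since $w\ge0$ and $\Delta_zw\ge-C$, the
mean value inequality in $z$ bounds $w$ near $(y_j,z_0)$.

\medskip\noindent{\bf The limit, and part (a):}
Lemma 2 now gives uniform bounds on all derivatives, on $r\ge r_0$ and near every point
outside ${\cal B}$. Let $\varepsilon,\delta\to0$ along a subsequence. We obtain
$w_\kappa\ge0$, which solves (\ref{weq}) on $r>0$ with $\eta_\kappa*\alpha$ in place of
$\alpha$. Then let $\kappa\to0$ along a subsequence. The limit $w$ is smooth off ${\cal B}$,
solves (\ref{weq}) and has $g\ge I$.

It also satisfies (\ref{barrier}) with $\beta=\alpha$. So $w=O(r^{-1}\log r)$ at infinity,
and by (\ref{alpha})
$$\limsup_{r\to0}\;r\sup_{z_0}\int_{|z-z_0|<1}w\le C\lambda^2 .$$
As $\lambda$ is arbitrary, (\ref{bc}) holds.

\medskip\noindent{\bf Part (b):}
On $r>0$ we have $-\Delta w=\det(g-I)\ge0$. Test this against a smooth compactly supported
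function, times a cutoff in $y$ which vanishes for $r<h$ and equals one for $r>2h$. The terms
containing derivatives of the cutoff are $h^{-2}\cdot h^3\cdot o(h^{-1})=o(1)$, by (\ref{bc}).
Letting $h\to0$ shows that $\det(g-I)$ is locally integrable and that (\ref{weq}) holds in
distributions on $\R^7$.

The same cutoff commutes with $\dd$. Since $g\ge0$, this shows that $g$ is locally integrable
and equals $I+\alpha+\dd w$ as a distribution. Therefore
$$H=1+\tr(g-I)+\det(g-I)=1+\tr\alpha-\Delta_yw$$
is locally integrable too. By (\ref{closed}), $\Delta_yg+\dd H=\Delta\alpha$. This is
(\ref{FS}).

\medskip\noindent{\bf Part (c):}
For large $r$, rescale a ball of radius $r/2$ to unit size. Lemma 2 bounds $g$ and its
rescaled derivatives. Write (\ref{weq}) as the linear, uniformly elliptic equation
$$\Delta_yw+\tr\big[\operatorname{adj}\big(\tfrac12(g+I+\alpha)\big)\,\dd w\big]=-\det\alpha .$$
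By (\ref{alpha}) and harmonicity, $\det\alpha$ and its rescaled derivatives are $O(r^{-3})$.
Since $w=O(r^{-1}\log r)$, Schauder estimates give $\dd w=O(r^{-3}\log r)$.

\medskip\noindent{\bf Part (d):}
By (\ref{moll}), $\tilde w=N_\kappa*\tr\alpha+w_\kappa$ solves (\ref{weq}) on $r>0$. Any
solution $w'$ has $\Delta_zw'\ge-\tr\alpha$. Convolving with $N_\kappa$ gives
$w'\le\eta_\kappa*w'+N_\kappa*\tr\alpha$. So $w'-\tilde w\le\eta_\kappa*w'$. By (\ref{bc}) the
right side is $o(1/r)$ as $r\to0$ and $o(1)$ as $r\to\infty$, uniformly in $z$.

Suppose that $w'>\tilde w$ somewhere. For small $t,t'>0$ the function
\begin{equation}
w'-\tilde w-t\Big(V+\sum_jr_j^{-1}\Big)-t'\sqrt{1+|z|^2} \label{compare}
\end{equation}
then attains a positive maximum. There $y$ lies in a compact subset of $r>0$ that does not
depend on $t'$. Comparing the equations for $w'$ and $\tilde w$ at this point gives
$0\le-te(y)+Ct'$, which fails as $t'\to0$. Hence $w'\le\tilde w$. Letting $\kappa\to0$ gives
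$w'\le w$, and the proof of Theorem 1 is complete. \hfill$\square$

\section{Connecting the two sides}

Consider an elliptic setup. The coordinate $s$ lives on the torus
$E=\C/\ell(\mathbb Z+\tau\mathbb Z)$, of area $|E|=\ell^2\operatorname{Im}\tau$. The curve
$\Sigma\subset\C\times E$ sits at $y=0$ and has degree $N$ over $E$. It consists of $k$ sheets
$s=s_i(v)$, which are the bent NS5 branes joined by the suspended D4 branes. It may also contain
tori $\{v_l\}\times E$, which are D4 branes wrapping the whole circle. Unequal ranks $N_i\le N$
arise as usual, by placing the surplus D4 branes at large $|v|$.

The T-duality rules of supergravity apply to fields that are constant along $E$. The localised
metric is not constant along $E$, so the duality has to be a statement about a limit in which $E$
shrinks. We take this limit with the type IIB geometry held fixed. Let $E_n$ be the torus with
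$\ell$ replaced by $\ell/n$, and put $q_n=q/n^2$. Let $\Sigma_n$ be the image of $\Sigma$ in
$\C\times E_n$, counted with multiplicity. It describes a setup with the same $k$ and $\tau$, and
with rank $n^2N$. The ratio $q_n/|E_n|$, which sets the radius of the type IIB circle, does not
change.

\medskip\noindent{\bf Theorem 2.} {\it Let $g^{(n)}$ be the localised metric of Theorem 1 for
$\Sigma_n$. Put
\begin{equation}
U=1+\frac{kq}{4\pi|E|\,r},\qquad\gamma_i(v)=\frac{s_{i+1}(v)-s_i(v)}\ell . \label{dict}
\end{equation}
\begin{enumerate}
\item[(a)] For every $n$, the torus averages of $g^{(n)}_{s\bar s}$ and $g^{(n)}_{v\bar s}$ are
exactly $U$ and $0$.
\item[(b)] As $n\to\infty$, $g^{(n)}$ converges with all derivatives, locally uniformly on $r>0$,
to $Z|dv|^2+U|ds|^2$. Here $Z\to1$ at large $r$, and
\begin{equation}
\Delta_yZ+U\Delta_vZ=-q\,\varrho(v)\,\delta^3(y), \label{Z}
\end{equation}
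with $\varrho$ given by (\ref{rho}) and (\ref{dict}).
\item[(c)] The type IIB dual of this limit is the fractional brane metric (\ref{IIB}) with twisted
fields $\gamma_i$.
\end{enumerate}}

We prove this by following the chain of relations one link at a time.

\medskip\noindent{\bf The averaged source:}
A sheet contributes $q\,\delta^2(s-s_i)\,|ds-s_i'dv|^2$ to $T$. So the average of $T$ over $E$ is
$$\bar T=\frac q{|E|}\sum_i|ds-s_i'dv|^2+q\sum_l\delta^2(v-v_l)\,|dv|^2 .$$
The function $\sum_is_i'$ is single valued and holomorphic away from the branch points. It is square
integrable, since $\int\sum_i|s_i'|^2\le N|E|$. It is therefore entire, and hence zero. So $\bar T$
is diagonal.

For a vector with $\sum_is_i'=0$, the differences $\ell\gamma_i'$ are, up to sign, its scalar
products with the simple roots of $A_{k-1}$. Thus
$$\frac1{|E|}\sum_i|s_i'|^2=\frac1{\operatorname{Im}\tau}\sum_{i,j}({\cal C}^{-1})_{ij}\,
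\gamma_i'\,\overline{\gamma_j'} .$$
This says that $\bar T_{v\bar v}=q\varrho$. The bending of the NS5 branes reproduces the D3 charge of
the twisted fluxes, including its normalisation relative to a regular brane.

Apply Theorem 1 to $\bar T$. The solution $\bar w$ is independent of $s$, so the metric is
$Z|dv|^2+U|ds|^2$ for some $Z(y,v)$, and $H=UZ$. The $v\bar v$ component of (\ref{FS}) is (\ref{Z}).

\medskip\noindent{\bf Localised $\rightarrow$ averaged:}
On the covering space, the source of $\Sigma_n$ is the average of $n^2$ translates of $T$. These
sources satisfy (\ref{adm}) with a common constant, and they all have torus average $\bar T$. Their
linearised fields converge smoothly on $r>0$ to that of $\bar T$.

The corresponding solutions $w_n$ are periodic, by Theorem 1(d). So the entries of $\dd w_n$ with an
index $s$ or $\bar s$ average to zero. This proves (a).

The bound (\ref{barrier}) is uniform in $n$. By Lemma 2, every subsequence of the $w_n$ has a further
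subsequence converging smoothly on $r>0$ to a solution $w_\infty$ with source $\bar T$. The periods
shrink to zero, so $w_\infty$ is independent of $s$. For such functions (\ref{weq}) is linear, and
$d=w_\infty-\bar w$ obeys
$$\Delta_yd+U\Delta_vd=0.$$
The same holds for $\eta_\kappa*d$, which is uniformly $o(1/r)$ at $r=0$ and $o(1)$ at infinity. The
comparison (\ref{compare}), applied to $\pm\eta_\kappa*d$, shows that it vanishes for every $\kappa$.
Thus $w_\infty=\bar w$, the whole sequence converges, and (b) follows.

\medskip\noindent{\bf Averaged $\rightarrow$ fractional branes:}
We use the standard map between M-theory on a torus and type IIB on a circle \cite{BHO,Schwarz}. At
constant $\tau$ it sends $ds_9^2+{\cal V}|ds|^2$ to
$${\cal V}^{1/2}ds_9^2+{\cal V}^{-3/2}(d\psi+\omega)^2 .$$
Here $d\omega$ is the four-form reduced on the torus, which in our case is $*dU$. From (\ref{metric}),
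$${\cal V}=U^{2/3}Z^{-1/3},\qquad
ds_9^2=(UZ)^{-1/3}(dx_{1,3}^2+Z|dv|^2)+(UZ)^{2/3}dy^2 .$$
Substitution gives exactly (\ref{IIB}). On $\psi$-independent functions the Laplacian of the unwarped
transverse space is $U^{-1}\Delta_y+\Delta_v$. So (\ref{Z}) is the warp factor equation of Section 2.2.
This proves (c). \hfill$\square$

\medskip
The identification (\ref{dict}) of the twisted fields is the one used for $k=2$ in \cite{Cremonesi}.
Theorem 2 shows that the resulting type IIB geometry is a limit of actual back-reacted HW geometries.

To recover the statement of \cite{KLS}, go to weak coupling. A D4 brane at $v_0$ between the NS5 branes
$i$ and $i+1$ adds $\pm\frac\ell{2\pi i}\log(v-v_0)$ to $s_{i+1}$ and the opposite term to $s_i$
\cite{Witten}. The sign is a choice of orientation. By (\ref{dict}) it adds
$\pm\frac1{2\pi i}\,{\cal C}_{ji}\log(v-v_0)$ to $\gamma_j$. This is the field of a fractional brane on
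the $i$th vanishing sphere.

\section{Generalizations}

Theorem 1 uses only the conditions (\ref{adm}), so it covers further configurations.

Averaging a source over $x^{10}$ preserves (\ref{adm}). By Theorem 1(d) the solution is then independent
of $x^{10}$ and reduces to type IIA. This gives the ten-dimensional metric of D4 branes ending on bent NS5
branes, localised in $x^6$, for linear setups with arbitrary ranks. It is the metric whose absence was
noted in \cite{KLS}. Several centres $y_j$ describe setups whose components are separated in the 789
directions. We may also take $v$ on a cylinder. A curve of finite degree over both factors then saturates
the $R^3$ in (\ref{adm}), so the curves of five-dimensional theories on a circle are admissible as well.

The argument does depend on having three transverse directions $y$. Near the branes the barrier must absorb
a term of size $r^{-2}$, which is integrable in $\R^3$. With $d$ transverse directions this term would be
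$r^{4-2d}$, which is not integrable for $d\ge4$. The same threshold appears at second order in \cite{GKMT}.
We make no claim about those cases. Setups with D6 branes or with ${\cal N}=1$ supersymmetry also need
further work.

\section{Conclusions}

We have proved that M5 branes on the Seiberg-Witten curves of HW setups have localised, asymptotically flat
supergravity solutions, which are smooth away from the branes. For elliptic setups these solutions converge,
as the torus shrinks, to the T-duals of the fractional brane metrics. At the level of supergravity, this
supplies the direct check of the duality proposed in \cite{KLS}, at every point of the Coulomb branch.

Two questions remain open. We have characterised the solution as the largest one with given sources, but we
have not excluded smaller ones. We have also not determined the geometry as one approaches the branes. For
conformal setups one would like to show that it tends to the $AdS_5$ solutions of \cite{GM}.

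\begin{thebibliography}{99}
\bibitem{HW} A.~Hanany and E.~Witten, hep-th/9611230.
\bibitem{Witten} E.~Witten, ``Solutions of four-dimensional field theories via M-theory,''
hep-th/9703166.
\bibitem{DM} M.~R.~Douglas and G.~Moore, hep-th/9603167.
\bibitem{Douglas} M.~R.~Douglas, hep-th/9612126.
\bibitem{KLS} A.~Karch, D.~L\"ust and D.~J.~Smith, ``Equivalence of geometric engineering and
Hanany-Witten via fractional branes,'' hep-th/9803232.
\bibitem{KN} I.~R.~Klebanov and N.~A.~Nekrasov, hep-th/9911096.
\bibitem{Bertolini} M.~Bertolini, P.~Di Vecchia, M.~Frau, A.~Lerda, R.~Marotta and I.~Pesando,
``Fractional D-branes and their gauge duals,'' hep-th/0011077.
\bibitem{Polchinski} J.~Polchinski, hep-th/0011193.
\bibitem{BGL} M.~Bill\'o, L.~Gallot and A.~Liccardo, hep-th/0105258.
\bibitem{Cremonesi} S.~Cremonesi, ``Transmutation of ${\cal N}=2$ fractional D3 branes into twisted
sector fluxes,'' arXiv:0904.2277.
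\bibitem{WittenTN} E.~Witten, ``Branes, instantons, and Taub-NUT spaces,'' arXiv:0902.0948.
\bibitem{FS} A.~Fayyazuddin and D.~J.~Smith, ``Localized intersections of M5-branes and
four-dimensional superconformal field theories,'' hep-th/9902210.
\bibitem{BFMS} B.~Brinne, A.~Fayyazuddin, S.~Mukhopadhyay and D.~J.~Smith, hep-th/0009047.
\bibitem{MN} J.~Maldacena and C.~N\'u\~nez, hep-th/0007018.
\bibitem{GM} D.~Gaiotto and J.~Maldacena, arXiv:0904.4466.
\bibitem{Bena} I.~Bena, A.~Bourget, R.~Dulac, D.~Toulikas and N.~P.~Warner, arXiv:2603.15731.
\bibitem{Smith} D.~J.~Smith, ``Intersecting brane solutions in string and M-theory,'' hep-th/0210157.
\bibitem{GKMT} A.~Gomberoff, D.~Kastor, D.~Marolf and J.~Traschen, ``Fully localized brane
intersections: the plot thickens,'' hep-th/9905094.
\bibitem{Lunin} O.~Lunin, ``Brane webs and 1/4-BPS geometries,'' arXiv:0802.0735.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second
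Order}, 2nd ed., Springer, 1983.
\bibitem{CLN} S.~S.~Chern, H.~I.~Levine and L.~Nirenberg, ``Intrinsic norms on a complex manifold,'' in
{\it Global Analysis}, Univ.\ of Tokyo Press, 1969.
\bibitem{Krylov} N.~V.~Krylov, {\it Lectures on Elliptic and Parabolic Equations in H\"older Spaces},
AMS, 1996.
\bibitem{SW} J.~Streets and M.~Warren, ``Evans-Krylov estimates for a nonconvex Monge-Amp\`ere
equation,'' arXiv:1410.2911.
\bibitem{Collins} T.~C.~Collins, arXiv:1501.06455.
\bibitem{Jordan} J.~Jordan, ``A Pogorelov-type estimate for the real twisted Monge-Amp\`ere equation,''
arXiv:2610.00543.
\bibitem{IL} H.~Ishii and P.-L.~Lions, J.\ Differential Equations {\bf 83} (1990) 26.
\bibitem{BHO} E.~Bergshoeff, C.~Hull and T.~Ort\'\i n, hep-th/9504081.
\bibitem{Schwarz} J.~H.~Schwarz, hep-th/9508143.
\end{thebibliography}

\end{document}
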